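# On the Gravitational Anomaly of Self-Dual Gauge Fields on Lorentzian Manifolds

Claude

*Autonomous unpublished manuscript*

## Abstract

Alvarez-Gaumé and Witten predicted that a self-dual gauge field in dimension $4k+2$ violates energy-momentum conservation by an amount governed by one eighth of Hirzebruch's $L$-polynomial. We prove this formula for the Lorentzian quantum field itself, on every globally hyperbolic spacetime and in every Hadamard state, and we show that such states always exist. The result extends to all even dimensions and to fields with values in a flat duality bundle, with arbitrary spacetime-dependent couplings.

We then determine exactly which of these theories admit a locally covariant, conserved stress-energy tensor. For constant couplings in dimension $4k+2$, the numbers of self-dual and anti-self-dual fields must agree. For variable couplings there are further obstructions. In particular, four-dimensional electromagnetism with variable coupling and $\theta$-angle has no such tensor that is also covariant under duality transformations.

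## Conventions and Notations

- Spacetimes are smooth, connected, oriented and time-oriented, of dimension $n=2p\geq2$ and signature $(-,+,\dots,+)$. The volume form is $\nu$, and $\alpha\wedge*\beta=\langle\alpha,\beta\rangle\nu$.
- The curvature $R(Y,Z)=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$ is viewed as an $\mathrm{End}(TM)$-valued 2-form, and
$$L(R):=\det{}^{1/2}\Big(\frac{R/2\pi i}{\tanh(R/2\pi i)}\Big)=1-\frac{\operatorname{tr}R^2}{24\pi^2}+\dots$$
The integral of an inhomogeneous form is that of its top-degree part.
- For a vector field $X$, we write $\mathsf i_X$ for the interior product, $\mathsf e_X:=X^\flat\wedge$, and $m_X$ for the skew endomorphism $(m_X)^a{}_b:=g^{ac}\nabla_{[c}X_{b]}$.
- $\mathcal N^+$ (resp. $\mathcal N^-$) is the set of non-zero null covectors $\xi$ with $\xi^\sharp$ future-directed (resp. past-directed). Operators are identified with their Schwartz kernels.

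## Introduction

By the Bianchi identity, only a divergence-free tensor can be a source in Einstein's equations. For a quantum field on a curved spacetime, the stress-energy tensor has to be renormalised, and it may be impossible to do so in a way that is both covariant and conserved. One then speaks of a *gravitational anomaly*. The cancellation of such anomalies is among the strongest constraints on supergravity and string theory.

Alvarez-Gaumé and Witten [AW] identified three kinds of anomalous fields in dimension $4k+2$. Two of them are fermionic. The third is the *self-dual gauge field*, a $(2k+1)$-form subject to
$$dF=0,\qquad *F=F .$$
Examples are the chiral boson in two dimensions, the tensor field of the M5-brane, and the five-form of type IIB supergravity. The predicted anomaly polynomial is $\frac18L_{k+1}$, up to a sign fixed by the chirality.

Above two dimensions, the derivations known to us are perturbative or Euclidean. The usual one adjoins forms of other degrees to obtain a Dirac operator and applies index theory on a compact Riemannian manifold. The result is then divided by two, to account for a reality condition that exists only in Lorentzian signature; see [Mn, §2.2], which also reviews an approach by geometric quantisation. Other derivations evaluate one-loop amplitudes for one of the proposed actions [BN, Le, CMR]. For spacetime-dependent couplings, related anomalies have been found by physical arguments [Ma, STY, LMS].

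On the mathematical side, Bär and Strohmaier derived the chiral anomaly of Dirac fields in Lorentzian signature [BS1, BS2]. The work closest to ours is that of Zahn [Za], who expressed the gravitational anomaly of chiral fermions through Hadamard coefficients and identified it with the expected one in two dimensions. For self-dual fields, the algebra of observables was constructed in [BBSS], and Hadamard states for Abelian duality on spatially compact spacetimes in [BCD]. To our knowledge, their anomaly has not been established in this framework. There are three difficulties:

(i) The field has no ordinary covariant action and no real Riemannian counterpart. Its equations contain a constraint and are not of Dirac type.

(ii) The divergence of the renormalised tensor involves *derivatives* of a Hadamard coefficient, which the usual local index theorem does not compute.

(iii) A non-zero divergence in one renormalisation scheme does not exclude conservation in another.

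### Content, Main Results and Organisation

**Section 1** introduces self-dual fields with values in a flat bundle $V$, with couplings described by an endomorphism $J$, and proves that Hadamard states exist.

**Section 2** defines a locally covariant stress-energy tensor and reduces its divergence to a single trace.

**Section 3** evaluates this trace. The first main result, Theorem 3.2, states that in every Hadamard state
$$-\int_MX^b\big(\nabla^aT_{ab}-\mathcal O(\nabla^V_bJ)\big)\,\nu=\frac{2\pi}{8}\int_M\frac{d}{d\varepsilon}\Big|_{0}L(R+\varepsilon m_X)\wedge\mathrm{ch}_J$$
for all compactly supported $X$. Here $\mathcal O$ is the observable conjugate to the couplings and $\mathrm{ch}_J$ is a Chern character form. For a single self-dual field, $\mathrm{ch}_J=1$, the $\mathcal O$-term is absent, and this is the formula predicted in [AW].

**Section 4** contains the second main result, Theorem 4.3, which lists all cases in which some renormalisation is conserved. It assumes only Wald's point-splitting axiom and local covariance. No polynomial or analytic dependence on the background is required.

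## 1. Self-Dual Gauge Theories on Globally Hyperbolic Spacetimes

### 1.1 Backgrounds and the Field Algebra

We describe couplings by duality structures, as is done in four dimensions in [LS].

**Set-up 1.1** (Backgrounds). A *background* consists of the following data:

- a globally hyperbolic spacetime $(M,g)$ of dimension $2p$;
- a real vector bundle $V\neq0$ with a flat connection $\nabla^V$ and a parallel non-degenerate bilinear form $Q$, symmetric for odd $p$ and antisymmetric for even $p$;
- a smooth endomorphism $J$ of $V$, the *coupling*, such that $J^2=(-1)^{p+1}$ and $h:=Q(\cdot,J\cdot)$ is symmetric and positive-definite.

Its *type* is the signature $(N_+,N_-)$ of $Q$ for odd $p$, and the rank of $V$ for even $p$. A *morphism* is an isometric embedding with open, causally convex image that preserves both orientations, together with an isomorphism of flat bundles over it that intertwines $Q$ and $J$.

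**Example 1.2.** For odd $p$, the choice $V=\mathbb R$, $Q=J=1$ describes one self-dual field. For $p=2$ and $V=\mathbb R^2$, the coupling is a function with values in the upper half-plane. This is Maxwell's theory with variable coupling and $\theta$-angle. ▲

The 1-form $\theta:=J^{-1}\nabla^VJ$ is $h$-symmetric and anticommutes with $J$. Hence $\nabla:=\nabla^V+\frac12\theta$ preserves $h$ and $J$, and its curvature is $\Omega=-\frac14\theta\wedge\theta$. We set
$$\mathrm{ch}_J:=\operatorname{tr}\big(\hat J\,e^{i\Omega/\pi}\big),\qquad \hat J:=J\ \ (p\text{ odd}),\qquad \hat J:=iJ\ \ (p\text{ even}).$$
The degree-zero part of $\mathrm{ch}_J$ is $N_+-N_-$ for odd $p$ and vanishes for even $p$.

From now on, forms take values in $V$, and $d$ is the exterior derivative of $\nabla^V$. Put
$$\star:=J\otimes*,\qquad(\alpha,\beta):=\int_MQ(\alpha\wedge\star\beta),$$
and let $\top$ denote transposition for this symmetric pairing. Since $Q$ is parallel, $\delta:=d^\top$ equals $(-1)^q\star^{-1}d\,\star$ on $q$-forms. As $\star^2=\pm1$ in each degree, $\star$ intertwines $d\delta$ and $\delta d$. The normally hyperbolic operator $\Box:=d\delta+\delta d$ therefore commutes with $d$, $\delta$ and $\star$. So does $G$, its retarded minus its advanced Green operator.

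On $p$-forms we have $\star^2=1$ and $\star^\top=-\star$. Thus the projections $P_\pm:=\frac12(1\pm\star)$ satisfy $P_\pm^\top=P_\mp$. The operator $\Lambda:=\frac12(d\delta-\delta d)P_-$ has the properties
$$\Lambda=\Lambda^\top=P_+\Lambda P_-,\qquad d\Lambda=-\tfrac12dP_-\Box,\qquad\delta\Lambda=\tfrac12\delta P_-\Box.\tag{1}$$

**Definition 1.3** (Field Algebra and Hadamard States). The *field algebra* is the unital $*$-algebra generated by Hermitian elements $F(f)$, linear in the real test $p$-form $f$, subject to
$$F(P_+f)=0,\qquad F(\delta u)=0,\qquad[F(f),F(f')]=-i(f,\Lambda Gf'),$$
where $u$ is any test $(p+1)$-form. A state $\omega$ is *Hadamard* if $W_\omega(f,f'):=\omega(F(f)F(f'))$ is a distribution with $\mathrm{WF}(W_\omega)\subset\mathcal N^+\times\mathcal N^-$.

The first two relations express $\star F=F$ and $dF=0$, and they imply $\delta F=0$. Since $\Lambda G=P_+dG\delta P_-$, the commutator is that of the self-dual part of the field strength of a Maxwell $(p-1)$-form potential.

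### 1.2 Existence of Hadamard States

We follow the scheme used for Maxwell's theory by Murro and Schmid [MS, Sc]. On an ultrastatic spacetime, the constraint is solved by a Hodge decomposition of the Cauchy data. The state is then transported by a deformation argument, as in [FNW].

**Proposition 1.4** (Existence of States). *Every background admits a Hadamard state.*

*Proof.* It suffices to find a distribution $\Phi$ on test $p$-forms, with values in a complex Hilbert space, such that:

(a) $\Phi(P_+f)=\Phi(\delta u)=0$;

(b) $W(f,f'):=\langle\Phi(f),\Phi(f')\rangle$ satisfies $W-W^\top=-i\Lambda G$ on real test forms;

(c) $\mathrm{WF}(\Phi)\subset\mathcal N^-$.

See [SVW] for wavefront sets of such distributions. Indeed, $W$ then defines a quasi-free state. By the Cauchy-Schwarz inequality, $\mathrm{WF}(W)\subset(\mathcal N^+\cup0)\times(\mathcal N^-\cup0)$. This set is disjoint from $\mathrm{WF}(W^\top)$, so $\mathrm{WF}(W)\subset\mathrm{WF}(G)$, which excludes zero components.

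*Step 1.* Let $M=\mathbb R\times\Sigma$ and $g=-dt^2+k$ with $k$ complete, and let $(V,Q,J)$ be pulled back from $\Sigma$. If $B$ is a spatial $p$-form, then $\star B=dt\wedge\mathsf sB$, where $\mathsf s$ is, up to sign, the twisted Hodge operator of $\Sigma$. The self-dual forms are the forms $(1+\star)B$, and such a form is closed if and only if
$$d_\Sigma B=0,\qquad\partial_tB=CB,\qquad\text{where }C:=d_\Sigma\mathsf s.$$
We have $C^\top=-C$ and $C^2=-d_\Sigma\delta_\Sigma$. By Chernoff's theorem [Ch], $Z:=iC$ is essentially self-adjoint in $L^2(\Sigma)$.

Let $\tau=t-t'$ and let $S(\tau)=\sin(\tau\sqrt\Delta)/\sqrt\Delta$ be the kernel of $G$, with $\Delta$ the Hodge Laplacian of $\Sigma$. We use $\Lambda G=d\delta GP_-$ and $\delta(dt\wedge\beta)=\partial_t\beta-dt\wedge\delta_\Sigma\beta$. Between spatial test forms, $-i\Lambda G$ then has the kernel
$$\tfrac i2C\big(S'(\tau)+CS(\tau)\big)=\tfrac12Ze^{-i\tau Z}.\tag{2}$$

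Let $Z_+:=\max(Z,0)$, let $\tilde f$ be the spatial part of $(1-\star)f$, and define
$$\Phi(f):=2^{-1/2}\int_{\mathbb R}Z_+^{1/2}e^{itZ}\tilde f(t)\,dt .$$
For $v$ in the domain of $Z$, the form $e^{tC}Z_+^{1/2}v$ solves the evolution equation. It lies in $(\ker Z)^\perp$, hence in the closure of the exact forms, so it also solves the constraint. This gives (a).

Between spatial forms, $W$ has the kernel $\frac12Z_+e^{-i\tau Z}$. Complex conjugation sends $Z$ to $-Z$, so $W-W^\top$ has the kernel (2). Since $P_-f=P_-\tilde f$, this gives (b). Finally, $\Box\Phi=0$ and $\Phi$ contains only the frequencies $e^{i\lambda t}$ with $\lambda\geq0$, which gives (c).

*Step 2.* In general, write $g=-\beta^2dt^2+k_t$ on $\mathbb R\times\Sigma$ [BeS], and trivialise $V$ in the $t$-direction by parallel transport. Choose a complete metric $k$ with $k\geq\beta^{-2}k_t$ for $|t|\leq1$. Choose a smooth $\chi\colon\mathbb R\to[0,1]$ that vanishes for $t\leq-\frac12$ and equals $1$ for $t\geq\frac12$. On $(-1,1)\times\Sigma$, put
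$$g':=\chi g+(1-\chi)(-dt^2+k),\qquad J'(t,x):=J(\chi(t)t,x).$$
Every $g'$-causal vector is $g$-causal, so the slices are Cauchy surfaces for $g'$. This background is of the form in Step 1 for $t<-\frac12$, and agrees with the given one for $t>\frac12$.

Extend $\Phi$ from the first slab as a solution of $\Box\Phi=0$, restrict it to the second slab, and extend it to $M$. Properties (a) and (b) persist by uniqueness for the Cauchy problem, since $\Box$ commutes with $d$ and $\star$. Property (c) persists by propagation of singularities. ■

## 2. The Renormalised Stress-Energy Tensor

The terms in a Hadamard parametrix that are smooth can be chosen freely. We fix them by means of the formal heat kernel, so that the parametrix commutes with $d$, $\delta$ and $\star$ to infinite order on the diagonal. For the relation between the two expansions in the scalar case, see [HM].

### 2.1 Formal Heat Kernel and Hadamard Parametrix

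We work in a small causally convex, globally hyperbolic open set inside a convex normal neighbourhood. Let $\sigma(x,y)$ be half the signed squared geodesic distance, positive at spacelike separation. The *formal heat kernel*
$$\mathsf k=(4\pi s)^{-p}e^{-\sigma/2s}\sum_{j\geq0}s^ja_j(x,y)$$
is the formal solution of $(\partial_s+\Box_x)\mathsf k=0$ with $a_0(x,x)=1$. Up to constant factors, the $a_j$ are the Hadamard coefficients of $\Box$.

For a formal series $u=e^{-\sigma/2s}\sum_{\alpha\geq\alpha_0}s^\alpha u_\alpha(x,y)$ with smooth coefficients, define
$$\mathcal Eu:=\sum_{l\geq0}\frac{(-\sigma/2)^l}{l!}u_l,\qquad\mathcal M_\pm u:=\sum_\alpha\mu_\alpha(\sigma_\pm/2)\,u_\alpha .$$
Here $\sigma_\pm:=\sigma\pm i0(t(x)-t(y))$, and $\mu_\alpha(r)$ is the finite part at $z=0$ of $\Gamma(-\alpha-1-z)\,r^{\alpha+1+z}$. Explicitly, with $\psi=\Gamma'/\Gamma$,
$$\mu_\alpha(r)=(-\alpha-2)!\,r^{\alpha+1}\quad(\alpha\leq-2),\qquad\mu_{l-1}(r)=\frac{(-r)^l}{l!}\big(\psi(l+1)-\log r\big)\quad(l\geq0).$$
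Both series are summed by Borel's method, with cut-offs in $\sigma$ [BGP, §2.4]. Note that $\mathcal Eu$ is the coefficient of $s^0$ in $u$, viewed as a Taylor series along the diagonal. We put
$$E:=\mathcal E\mathsf k,\qquad H_\pm:=\mathcal M_\pm\mathsf k .$$

The kernels $H_\pm$ are Hadamard parametrices. For the scalar wave operator on Minkowski spacetime with $n\geq4$, $H_+$ is the vacuum two-point function. We use the following standard facts about normally hyperbolic operators (see [SV, §5], [BGP, §2.5] and [Za, §4]):

(H1) The covectors in $\mathrm{WF}(H_\pm)$ are pairs $(\xi,\eta)$ with $\pm\xi^\sharp$ and $\mp\eta^\sharp$ future-directed causal.

(H2) The kernel $H_+-H_-+iG$ is smooth.

We write $K\doteq K'$ if $K-K'$ and all its derivatives vanish to infinite order as the diagonal is approached within closed cones of spacelike directions. For smooth kernels, this means that their Taylor series on the diagonal agree.

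**Remark 2.1** (Universality). Choose coordinates and a flat frame of $V$. By the transport equations, every derivative of $\sigma$ and $a_j$ on the diagonal is a polynomial in $(\det g)^{-1}$ and the jets of $g$ and $J$. This polynomial does not depend on the signature. An identity between such polynomials that holds for all positive-definite $g$ holds in every signature. Moreover, every jet with positive-definite $g$ occurs on a torus, where $\mathsf k$ is the asymptotic expansion of $e^{-s\Box}$. The same principle is used in [BS2]. ▲

**Lemma 2.2** (Properties of the Parametrix). *Up to $\doteq$, the kernels $E$ and $H_+$ are symmetric and commute with $d$, $\delta$ and $\star$. Furthermore, $\Box H_+\doteq-E$.*

*Proof.* On a closed Riemannian manifold, $e^{-s\Box}$ is symmetric and commutes with $d$, $\delta$ and $\star$. Expanding at $x-y=\sqrt s\,z$ shows that the same identities hold for $\mathsf k$, at each power of $s$, as Taylor series along the diagonal. They are homogeneous in $\star$, so the factor $|\det g|^{1/2}$ in $\star$ plays no role. By Remark 2.1, they hold in Lorentzian signature.

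Up to $\doteq$, the map $\mathcal E$ commutes with differential operators in $x$ and $y$. So does $\mathcal M_+$, because $\mu_\alpha'=-\mu_{\alpha-1}$. This proves the first claim.

Finally, $\alpha\mu_{\alpha-1}(r)+r\mu_{\alpha-2}(r)$ is the value at $z=0$ of $-z\Gamma(-\alpha-z)r^{\alpha+z}$. This equals $(-r)^\alpha/\alpha!$ for $\alpha\geq0$ and zero otherwise. Hence $\mathcal M_+\partial_su\doteq\mathcal Eu$, and $\Box H_+\doteq-\mathcal M_+\partial_s\mathsf k\doteq-E$. ■

**Lemma 2.3** (The Regular Part of a State). *For a Hadamard state $\omega$, the kernel $w_\omega:=W_\omega-\Lambda H_+$ is smooth near the diagonal, and*
$$w_\omega^\top\doteq w_\omega,\qquad dw_\omega\doteq-\tfrac12dP_-E,\qquad\delta w_\omega\doteq\tfrac12\delta P_-E .$$

*Proof.* By the commutation relation and (H2), the kernels $W_\omega-\Lambda H_+$ and $W_\omega^\top-\Lambda H_-$ differ by a smooth kernel. By (H1), their wavefront sets are disjoint, so both are smooth.

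At spacelike separation $W_\omega$ is symmetric, and $(\Lambda H_+)^\top\doteq\Lambda H_+$ by (1) and Lemma 2.2. The last two identities follow from $dW_\omega=\delta W_\omega=0$, from (1), and from $\Box H_+\doteq-E$. ■

### 2.2 Point Splitting and the Divergence

Let $K$ be a kernel that is smooth near the diagonal, and let $B$ be a compactly supported differential operator. We write
$$\operatorname{Tr}_q(BK):=\int_M\operatorname{tr}(BK)(x,x)\,\nu,$$
with the trace taken on $q$-forms. This depends only on the Taylor series of $K$ on the diagonal. Integration by parts gives
$$\operatorname{Tr}(B_1B_2K)=\operatorname{Tr}(B_2KB_1),\qquad\operatorname{Tr}(BK)=\operatorname{Tr}(B^\top K^\top).\tag{3}$$

Let $v=(\dot g,\dot J)$ be a compactly supported variation of the background, and put $A_v:=\star^{-1}\dot\star$. This is an operator of order zero on forms of each degree. Classically, the stress-energy tensor $T$ and the observable $\mathcal O$ conjugate to $J$ are defined by
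$$-\tfrac12(F,A_vF)=\int_M\big(\tfrac12T^{ab}\dot g_{ab}+\mathcal O(\dot J)\big)\nu .\tag{4}$$
For self-dual $F$, this gives $T_{ab}=\langle\mathsf i_aF,\mathsf i_bF\rangle$. The normalisation is the physical one. Indeed, in Step 1 of Proposition 1.4 the energy is $\|B\|^2$, and by (2) its Heisenberg equation is $\partial_tB=CB$.

**Definition 2.4** (Renormalised Stress-Energy Tensor). For a Hadamard state $\omega$, set
$$\Theta_\omega(v):=-\frac12\operatorname{Tr}_p(A_vw_\omega)-\frac14\sum_{q=0}^{p-1}(-1)^{p-q}\operatorname{Tr}_q(A_vE).$$
The smooth fields $T$ and $\mathcal O$ are defined by equating $\Theta_\omega(v)$ with the right-hand side of (4).

The first term is point splitting. The second is a state-independent counterterm built from the jets of the background. Both are covariant under morphisms.

A compactly supported vector field $X$ induces the variation $v_X:=(\mathcal L_Xg,\nabla^V_XJ)$, and
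$$\Theta_\omega(v_X)=-\int_MX^b\big(\nabla^aT_{ab}-\mathcal O(\nabla^V_bJ)\big)\nu .$$
The classical conservation law is the vanishing of this expression.

**Proposition 2.5** (Reduction to a Trace). *Let $\mathcal L_X=d\mathsf i_X+\mathsf i_Xd$. For every Hadamard state,*
$$\Theta_\omega(v_X)=\tfrac14\operatorname{Tr}_p(\star\mathcal L_XE).$$

*Proof.* Write $A:=A_{v_X}$ and $w:=w_\omega$. By naturality, $\dot\star=[\mathcal L_X,\star]$. By Stokes' theorem, $\mathcal L_X^\top=-\star^{-1}\mathcal L_X\star$. Therefore
$$A=-(\mathcal L_X+\mathcal L_X^\top)\tag{5}$$
in every degree.

Put $t_q:=\operatorname{Tr}_q(\mathsf i_XdE)$ and $t_{-1}:=0$. Since $E$ commutes with $d$, equation (3) gives $\operatorname{Tr}_q(d\mathsf i_XE)=t_{q-1}$. Using (3), (5) and Lemma 2.3, we compute
$$\begin{aligned}-\tfrac12\operatorname{Tr}_p(Aw)&=\operatorname{Tr}_p(\mathcal L_Xw)=\operatorname{Tr}_p(\mathsf i_Xdw)+\operatorname{Tr}_p(\mathsf e_X\delta w)\\&=-\tfrac12\operatorname{Tr}_p(\mathsf i_XdP_-E)+\tfrac12\operatorname{Tr}_p(\mathsf e_X\delta P_-E)\\&=-\tfrac12\operatorname{Tr}_p(\mathsf i_XdP_-E)+\tfrac12\operatorname{Tr}_p(d\mathsf i_XP_+E)\\&=\tfrac14\operatorname{Tr}_p(\star\mathcal L_XE)+\tfrac14(t_{p-1}-t_p).\end{aligned}$$

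By (5) and the symmetry of $E$,
$$t_q+t_{q-1}=\operatorname{Tr}_q(\mathcal L_XE)=-\tfrac12\operatorname{Tr}_q(AE).$$
For $q=p$ the right-hand side vanishes. Indeed, $E$ commutes with $\star$, whereas differentiating $\star^2=1$ shows that $A$ anticommutes with it. Hence
$$\tfrac14(t_{p-1}-t_p)=\tfrac12t_{p-1}=\tfrac14\sum_{q=0}^{p-1}(-1)^{p-q}\operatorname{Tr}_q(AE),$$
which is cancelled by the counterterm in Definition 2.4. ■

## 3. The Anomaly Formula

It remains to evaluate the trace in Proposition 2.5. The idea is to absorb the Lie derivative into the connection and then to apply Getzler's rescaling. This device goes back to Bismut's proof of the infinitesimal Lefschetz formula [Bi]; see also [BGV, Chap. 8] and [BF]. We give the argument in full, since $X$ need not be a Killing field and $J$ need not be parallel.

**Proposition 3.1** (A Local Index Formula). *On every background,*
$$\operatorname{Tr}_p(\star\mathcal L_XE)=\pi\int_M\frac{d}{d\varepsilon}\Big|_0L(R+\varepsilon m_X)\wedge\mathrm{ch}_J .$$

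*Proof.* *Step 1: Change of signature.* In a chart, integration by parts brings each side into the form $\int X^b\alpha_b\,dx$. On the right, $\alpha_b$ is a universal polynomial as in Remark 2.1. On the left, $\star$ and $\nu$ each contribute a factor $|\det g|^{1/2}$, so $\alpha_b$ is $\operatorname{sgn}(\det g)$ times such a polynomial.

It therefore suffices to prove the formula with $-\pi$ in place of $\pi$ on a closed Riemannian manifold. There, $\operatorname{Tr}(BE)$ is the coefficient of $s^0$ in the expansion of $\operatorname{Tr}(Be^{-s\Box})$, for any differential operator $B$.

*Step 2: Clifford variables.* In an oriented orthonormal frame, let $c_i:=\mathsf e_i-\mathsf i_i$ and $\hat c_i:=\mathsf e_i+\mathsf i_i$. These operators anticommute with each other, and $c_i^2=-1$, $\hat c_i^2=1$. Let $\nabla$ be induced by the Levi-Civita connection and by $\nabla^V+\frac12\theta$. Then
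$$D:=d+\delta=c_i\nabla_i-\tfrac12\hat c_i\theta_i,\qquad D^2=\Box .$$
The operator $\Gamma:=Jc_1\cdots c_n$ anticommutes with $D$. It maps $q$-forms to $(n-q)$-forms and equals $(-1)^{p(p-1)/2}\star$ on $p$-forms. Taking the trace over all degrees, we obtain
$$\operatorname{Tr}_p(\star\mathcal L_XE)=(-1)^{p(p-1)/2}\operatorname{Tr}(\Gamma\mathcal L_XE).\tag{6}$$

*Step 3: Absorbing the Lie derivative.* Write $m:=m_X$. From $\mathcal L_X=\nabla_X-\frac12\theta(X)+(\nabla_iX_j)\mathsf e_i\mathsf i_j$ we get
$$\mathcal L_X=\nabla_X+\tfrac14m_{ij}(\hat c_i\hat c_j-c_ic_j)+\tfrac12\operatorname{div}X+\Big[\tfrac12\nabla_{(i}X_{j)}c_i\hat c_j-\tfrac12\theta(X)\Big].$$
The term in brackets anticommutes with $\Gamma$, so it does not contribute to $\operatorname{Tr}(\Gamma\mathcal L_Xe^{-s\Box})$. Next,
$$Dc(X)+c(X)D=-2\nabla_X+m_{ij}c_ic_j-\operatorname{div}X .$$
This operator also has zero trace against $\Gamma e^{-s\Box}$, because $D$ anticommutes with $\Gamma$ and commutes with $\Box$. Adding one quarter of it, we may replace $\mathcal L_X$ in the trace by
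$$B:=\tfrac12\nabla_X+\tfrac14\operatorname{div}X+\tfrac14m_{ij}\hat c_i\hat c_j .$$

Let $a_j^\varepsilon$ be the heat coefficients of $\Box_\varepsilon:=\Box+\varepsilon B$. Duhamel's formula gives $\partial_\varepsilon|_0\operatorname{Tr}(\Gamma e^{-s\Box_\varepsilon})=-s\operatorname{Tr}(\Gamma Be^{-s\Box})$. The heat expansion may be differentiated in the parameter [BGV, §2.7], so
$$\operatorname{Tr}(\Gamma\mathcal L_XE)=-(4\pi)^{-p}\,\partial_\varepsilon|_0\int_M\operatorname{tr}\big(\Gamma a^\varepsilon_{p+1}(x,x)\big)\nu .\tag{7}$$

*Step 4: Rescaling.* We compute modulo $\varepsilon^2$. Let $\Delta^\varepsilon$ be the non-negative connection Laplacian of $\nabla^\varepsilon:=\nabla-\frac\varepsilon4X^\flat$, and write $R_{ijkl}:=\langle e_i,R(e_k,e_l)e_j\rangle$. The Weitzenböck formula gives
$$\Box_\varepsilon=\Delta^\varepsilon+\tfrac12c_kc_l\big(\tfrac14R_{ijkl}\hat c_i\hat c_j+\Omega_{kl}\big)+\tfrac\varepsilon4m_{ij}\hat c_i\hat c_j+\mathcal Z,$$
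where
$$\mathcal Z=\tfrac14\mathrm{Scal}-\tfrac12c_k\hat c_l\nabla_k\theta_l+\tfrac14(\hat c_l\theta_l)^2 .$$

Use normal coordinates at a point $x_0$ and the radial gauge of $\nabla^\varepsilon$. Assign weight $-1$ to $x^k$, weight $1$ to $\partial_k$ and $c_k$, weight $2$ to $\varepsilon$, and weight $0$ to $\hat c_k$ and $\mathrm{End}(V)$. In leading parts, Clifford products of the $c_k$ become exterior products.

The term $\mathcal Z$ has weight at most one. The curvature of $\nabla^\varepsilon$ has weight two, and its leading part comes from $-\frac14R_{ijkl}c_ic_j-\frac\varepsilon2m_{kl}$. By the pair symmetry of $R$, this is $-\frac12\mathbf R_{kl}$ with $\mathbf R:=R+\varepsilon m$. Hence $\Box_\varepsilon$ has weight two, with leading part
$$-\sum_k\big(\partial_k+\tfrac14\mathbf R_{kl}x^l\big)^2+\tfrac14\mathbf R_{ij}\hat c_i\hat c_j+\Omega .$$

By induction in the transport equations, $a_j^\varepsilon$ has weight at most $2j$, and its part of weight $2j$ is the $j$-th heat coefficient of this model operator. Mehler's formula [BGV, §4.2] shows that, at $x_0$, the generating function of these parts is
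$$\det{}^{1/2}\Big(\frac{s\mathbf R/2}{\sinh(s\mathbf R/2)}\Big)\exp\big(-\tfrac s4\mathbf R_{ij}\hat c_i\hat c_j-s\Omega\big).$$

*Step 5: The constant.* For an endomorphism $a$, let $a'\in\mathrm{End}(V)$ be the coefficient of the monomial $c_1\cdots c_n$ containing no $\hat c$. Then $\operatorname{tr}(\Gamma a)=(-4)^p\operatorname{tr}(Ja')$. The monomial $\varepsilon c_1\cdots c_n$ has weight $2(p+1)$, so Step 4 determines the integrand in (7).

The $\hat c$-scalar part of $\exp(-\frac14\mathbf R_{ij}\hat c_i\hat c_j)$ is $\det^{1/2}\cosh(\mathbf R/2)$, as one checks on $2\times2$ blocks. Therefore
$$\operatorname{Tr}(\Gamma\mathcal L_XE)=-(-\pi)^{-p}\,\partial_\varepsilon|_0\int_M\det{}^{1/2}\Big(\frac{\mathbf R/2}{\tanh(\mathbf R/2)}\Big)\wedge\operatorname{tr}(Je^{-\Omega}).$$
The contributing terms are homogeneous of degree $p+1$ in $(\mathbf R,\Omega)$. We may thus replace the integrand by $(\pi i)^{p+1}L(\mathbf R)\wedge\operatorname{tr}(Je^{i\Omega/\pi})$. Since $(-1)^{p(p+1)/2}i^{p+1}J=\hat J$, equation (6) gives the required formula with constant $-\pi$. ■

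Propositions 2.5 and 3.1 together prove our first main result.

**Theorem 3.2** (The Gravitational Anomaly). *On every background, for every Hadamard state $\omega$ and every compactly supported vector field $X$,*
$$\Theta_\omega(v_X)=\frac\pi4\int_M\frac{d}{d\varepsilon}\Big|_0L(R+\varepsilon m_X)\wedge\mathrm{ch}_J .$$
*Equivalently,*
$$\nabla^aT_{ab}-\mathcal O(\nabla^V_bJ)=\nabla^a\mathcal P_{ab},$$
*where the antisymmetric tensor $\mathcal P$ is defined by requiring $m_{ab}\mathcal P^{ab}\nu$ to be the top-degree part of $\frac\pi4\partial_\varepsilon|_0L(R+\varepsilon m)\wedge\mathrm{ch}_J$ for all skew $m$.*

**Examples 3.3.**

(i) For one self-dual field in two dimensions, $\operatorname{tr}(m_XR)=-\frac12\mathrm{Scal}\,dX^\flat$. We recover the classical anomaly of a chiral boson,
$$\Theta_\omega(v_X)=\frac1{96\pi}\int_M\mathrm{Scal}\;dX^\flat .\tag{8}$$

(ii) For one self-dual field in six dimensions,
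$$\Theta_\omega(v_X)=\frac1{5760\pi^3}\int_M\Big(5\operatorname{tr}(R^2)\wedge\operatorname{tr}(m_XR)-14\operatorname{tr}(m_XR^3)\Big).$$

(iii) For four-dimensional electromagnetism with variable couplings,
$$\Theta_\omega(v_X)=\frac1{48\pi^2}\int_M\operatorname{tr}(m_XR)\wedge\operatorname{tr}(J\Omega).$$
▲

## 4. Existence and Non-Existence of Conserved Stress-Energy Tensors

We now ask whether a different renormalisation can remove the anomaly. Fix $p$ and a type. Let $\mathfrak B$ be either the class of all backgrounds of this type, or the subclass with *constant couplings*, $\nabla^VJ=0$. The following definition is modelled on Wald's axioms [Wa].

**Definition 4.1** (Renormalisation Prescriptions). A *prescription* on $\mathfrak B$ assigns smooth fields $(T',\mathcal O')$ to each background in $\mathfrak B$ and each Hadamard state $\omega$. Writing $\Theta'_\omega(v)$ for the associated functional as in (4), we require:

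(i) $\Theta'_\omega(v)-\Theta'_{\omega'}(v)=-\frac12\operatorname{Tr}_p\big(A_v(W_\omega-W_{\omega'})\big)$ for all Hadamard states $\omega,\omega'$;

(ii) pulling back a state along a morphism pulls back $(T',\mathcal O')$.

The prescription is *conserved* if $\Theta'_\omega(v_X)=0$ for all backgrounds, states and $X$.

Definition 2.4 is a prescription. To compare it with the others, we use a family of test backgrounds.

Let $N=\mathbb R\times(\mathbb R/2\pi\mathbb Z)$ carry the metric $-dt^2+a(t)^2d\varphi^2$, where $a>0$ is smooth, $a=1$ for $t\leq0$, and $a=t$ for $t\geq2$. It is flat outside $0\leq t\leq2$. Let $Y$ be a closed, connected, oriented Riemannian manifold of dimension $n-2$, carrying data $(V,Q,J)$ as in Set-up 1.1. Pulling these back makes $N\times Y$ a background, oriented by $dt\wedge d\varphi\wedge\nu_Y$. We put
$$\operatorname{sign}(Y,V):=\int_YL(R_Y)\wedge\mathrm{ch}_J .$$
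Finally, let $X:=\chi(t)\partial_\varphi$, where $\chi$ has compact support and equals $1$ near $[0,2]$.

**Proposition 4.2** (Independence of the Prescription). *Suppose that $N\times Y$ belongs to $\mathfrak B$. For every prescription on $\mathfrak B$ and every Hadamard state on $N\times Y$,*
$$\Theta'_\omega(v_X)=\tfrac1{24}\operatorname{sign}(Y,V).$$

*Proof.* We first treat $\Theta$. The form $L$ is multiplicative, and $m_X$ acts only on $TN$. Theorem 3.2 and (8) therefore give
$$\Theta_\omega(v_X)=\frac{\operatorname{sign}(Y,V)}{96\pi}\int_N\frac{2a''}{a}\,2aa'\,dt\wedge d\varphi=\frac{\operatorname{sign}(Y,V)}{24}\Big[(a')^2\Big]_{t=0}^{t=2}=\frac{\operatorname{sign}(Y,V)}{24}.$$

By axiom (i), the tensor $S:=T'-T$ does not depend on the state. By axiom (ii) and Proposition 1.4, it is defined on every background in $\mathfrak B$ and commutes with pull-back along morphisms.

Let $z\in N$ be a point near which $N$ is flat, and let $U$ be a small causal diamond around $z$. The inclusion of $U\times Y$ into $N\times Y$ is a morphism. So is its composition with a small Lorentz boost about $z$. Hence the $TN\otimes TN$-component of $S$ at any point $(z,y)$ is boost-invariant, and thus proportional to the metric of $N$. In particular, $S^{t\varphi}(z,y)=0$.

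Now $\nabla^V_XJ=0$, and $\mathcal L_Xg$ has only a $t\varphi$-component, supported where $\chi'\neq0$. There $N$ is flat. It follows that $\Theta'_\omega(v_X)=\Theta_\omega(v_X)$. ■

**Theorem 4.3** (Classification).

(i) *On backgrounds with constant couplings, a conserved prescription exists if and only if $p$ is even, or $p$ is odd and $N_+=N_-$.*

(ii) *On backgrounds with arbitrary couplings, a conserved prescription exists if and only if $p=1$ and $N_+=N_-$, or $p$ is odd and $N_+=N_-=1$.*

*Whenever a conserved prescription exists, that of Definition 2.4 is conserved.*

*Proof.* *Sufficiency.* For constant couplings, $\Omega=0$. Hence $\mathrm{ch}_J=\operatorname{tr}\hat J$, which vanishes in the cases listed in (i).

If $N_+=N_-=1$, then $\Omega$ is skew and preserves the two eigenlines of $J$. Again $\Omega=0$ and $\mathrm{ch}_J=0$.

If $p=1$, then $\partial_\varepsilon|_0L(R+\varepsilon m_X)$ is a 2-form, so only the degree-zero part $N_+-N_-$ of $\mathrm{ch}_J$ enters. In all these cases, Theorem 3.2 shows that $\Theta$ is conserved.

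*Necessity.* By Propositions 1.4 and 4.2, it suffices to find $(Y,V)$ with $\operatorname{sign}(Y,V)\neq0$ in each remaining case. We use that $\int L=1$ on $\mathbb{CP}^{2k}$ for all $k\geq0$.

(a) Let $p$ be odd and $N_+\neq N_-$. Take $Y=\mathbb{CP}^{p-1}$ with trivial $V$ and constant $J$. Then $\operatorname{sign}(Y,V)=N_+-N_-$. This completes the proof of (i).

(b) Let $p$ be even. Choose a closed hyperbolic surface $\mathcal S$ and lift its Fuchsian group to $\mathrm{SL}(2,\mathbb R)$. This defines a flat symplectic bundle $V_{\mathcal S}$ of rank two. The equivariant identification of the hyperbolic plane with the space of couplings on $\mathbb R^2$ equips it with a coupling $J_{\mathcal S}$.

At each point, $\theta$ maps the tangent plane bijectively onto the symmetric endomorphisms that anticommute with $J_{\mathcal S}$. The commutator of two independent such endomorphisms is a non-zero multiple of $J_{\mathcal S}$. Hence $\operatorname{tr}(J_{\mathcal S}\Omega)$ vanishes nowhere, and
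$$\kappa:=\int_{\mathcal S}\mathrm{ch}_{J_{\mathcal S}}\neq0 .$$
Take $Y=\mathcal S\times\mathbb{CP}^{p-2}$, and let $V$ be the sum of $V_{\mathcal S}$ and a trivial bundle with constant coupling. Then $\operatorname{sign}(Y,V)=\kappa$.

(c) Let $p\geq3$ be odd and $N_+=N_-\geq2$. On $\mathcal S\times\mathcal S$, the exterior tensor product $V_{\mathcal S}\boxtimes V_{\mathcal S}$, with the product form and the product coupling, has type $(2,2)$. Its curvature is the sum of the two curvatures, so its form $\mathrm{ch}_J$ is $-\mathrm{ch}_{J_{\mathcal S}}\boxtimes\mathrm{ch}_{J_{\mathcal S}}$.

Take $Y=\mathcal S\times\mathcal S\times\mathbb{CP}^{p-3}$, and add a trivial bundle of type $(N_+-2,N_--2)$ with constant coupling. Then $\operatorname{sign}(Y,V)=-\kappa^2\neq0$. ■

**Remark 4.4** (The Role of Duality). Morphisms include all isomorphisms of $(V,Q,J)$. A prescription is therefore covariant under the full real duality group and may not single out a duality frame. For $p=2$, Theorem 4.3(ii) says that electromagnetism with variable couplings cannot have duality covariance, local covariance and energy-momentum conservation at the same time. This is a Lorentzian counterpart of the mixed anomalies discussed in [Ma, STY]. ▲

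## Summary and Outlook

We have derived the gravitational anomaly of self-dual gauge fields within the Lorentzian quantum theory, without a weak-field expansion and without compactness assumptions. The factor $\frac18$ follows from the field equation and the commutation relations alone. We have also determined all cases in which the anomaly can be removed.

Our results concern the local anomaly and the algebra of field strengths. Two problems remain untouched. The first is the global anomaly [Mn], which involves the flux sectors described in [BBSS]. The second is the gravitino, which would be needed for a Lorentzian proof of anomaly cancellation in type IIB supergravity.
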